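# Cirquent calculus and abstract resource semantics for the full language of linear logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Japaridze's abstract resource semantics and its cirquent calculus **CL5** were designed for the multiplicative connectives. This paper extends both to the additives and the exponentials. The exponentials are governed by one new principle: whoever manages an unlimited supply of a resource must treat its customers anonymously. The manager's plan may be infinite and need not be computable. We prove that the valid formulas are nevertheless exactly the theorems of a cirquent calculus with ten rules. The resulting logic is closed under cut and substitution, and properly contains affine logic. It is sound for computability logic under both the parallel and the branching reading of the exponentials. It agrees with computability logic on exponential-free formulas and, under the branching reading, on additive-free formulas. In the full language it is strictly weaker under either reading.

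## 1 Introduction

Cirquent calculus and abstract resource semantics were introduced together by Japaridze [11]. The semantics sees a formula as a device with input and output ports. The formula is *trivial* if its provider can make it work merely by allocating inputs to outputs, using no port twice. The calculus, **CL5**, differs from sequent calculus in letting several sequents share a formula. Japaridze showed that **CL5** proves exactly the trivial formulas, and that these are the multiplicative formulas valid in *computability logic* (CoL). They are also the instances of binary tautologies, a class that Blass [3] had obtained from his game semantics, and they properly include the multiplicative theorems of affine logic.

Multiplicatives cannot express a choice between two resources, or an unlimited supply of one. The last section of [11] therefore sets the task of extending the semantics and the calculus to additives and exponentials. It predicts that the extended semantics will be properly stronger than affine logic and will agree with CoL.

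On the side of the calculus, the two halves of the task have been treated separately. The exponential-free part of CoL is described by the system **CL2** [12], and by the cirquent calculus **CL18** [16]. The additive-free part, with exponentials read as branching recurrence, is axiomatized by the cirquent calculus **CL15** [15]. Xu and Liu [19] showed that **CL15** is also sound for parallel recurrence. On the side of the semantics, Mezhirov and Vereshchagin [17] gave an extension in the form of a game, but no deductive system for the whole language. As far as we know, no cirquent calculus has combined additives with exponentials.

This paper treats the whole propositional language, without constants. We extend the semantics, introduce a cirquent calculus **ARC** ("abstract resource calculus"), and prove the following.

- A formula is trivial iff it is provable in **ARC** (Theorem 5.6).
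- The trivial formulas are closed under modus ponens and substitution, and properly include affine logic (Theorems 6.1 and 6.2).
- Every trivial formula is valid in CoL, under both readings of the exponentials (Theorem 7.1).
- On the languages of **CL2** and **CL15**, triviality coincides with validity in CoL (Theorem 7.2).

Since [11] leaves the extended semantics undefined, the definition is part of what is proposed here. The last item is evidence that it is the right one: it mentions neither games nor machines, yet it recovers both known logics. We do not axiomatize CoL itself in the full language. For our semantics, the predicted agreement holds for additives and for exponentials separately, and fails when they are combined (Proposition 7.3).

Several ideas are borrowed. Symmetry between copies comes from Abramsky, Jagadeesan and Malacaria [1], and we express it with names in the manner of Gabbay and Pitts [5]. Links that depend on additive choices come from the proof nets of Girard [8] and of Hughes and van Glabbeek [9]. Our scopes are the overgroups of **CL15**, and our expansions are a form of Miller's expansion trees [18]. Herbrand's theorem was connected with resource consciousness by Blass [4], and with compactness arguments for strategies by Alcolei, Clairambault, Hyland and Winskel [2]. The tracing of paths in Section 6 is in the style of Girard's geometry of interaction [7].

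## 2 Cirquents

**Formulas** are built from literals $P,\neg P$ by the multiplicatives $\wedge,\vee$, the additives $\sqcap,\sqcup$, and the exponentials $!,?$. The literals $P$ and $\neg P$ are **opposite**. Negation extends to all formulas by De Morgan's laws for these three dual pairs, and $F\to G$ means $\neg F\vee G$. As in [11], an **oformula** is a particular occurrence of a formula.

Fix a countably infinite set of **names**. A **scope** is a finite set of names. A **switch** is an object that has a scope and can be set, at most once, to $0$ or $1$.

A **fact** is an expression $c=i$ or $c<c'$, where $c,c'$ are distinct switches and $i\in\{0,1\}$. A **condition** is a finite set of facts. A **history** is a finite sequence of facts $c=i$ about pairwise distinct switches. The fact $c=i$ **holds** in a history $h$ if it occurs in $h$. The fact $c<c'$ holds if $c$ is set in $h$ and $c'$ is not set earlier; $c'$ need not be set at all.

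A condition is **satisfiable** if all of its facts hold in some history. Two conditions are **compatible** if their union is satisfiable.

**Fact 2.1.** *A condition that holds in a history holds in every extension of that history. A condition is satisfiable iff it gives no switch two values and contains no cycle $c_1<c_2,\ \ldots,\ c_k<c_1$.*

For the "if" part, set all switches mentioned in the condition in an order that extends $<$. The rest is immediate.

A switch is **visible from** a scope $S$ if its scope is included in $S$. A condition is visible from $S$ if all of its switches are. We write $h|S$ for the subsequence of $h$ that concerns the switches visible from $S$.

Suppose a finite set of switches is fixed, and $g$ is a history of switches visible from $S$. The condition $[g]_S$ consists of the facts in $g$, together with all facts $c<c'$ such that $c$ is set in $g$, and $c'$ is visible from $S$ and is not set earlier in $g$. It holds in $h$ iff $g$ is an initial segment of $h|S$. Hence
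$$[g]_S \text{ and } [g']_S \text{ are compatible iff one of } g,g' \text{ extends the other.}\tag{1}$$
We write $[h]$ for the same construction with all switches counted as visible.

**Definition 2.2.** A **cirquent** consists of finitely many oformulas, each with a scope, finitely many switches, and finitely many **groups**. A group is an expression $\alpha\Rightarrow\Gamma$, where $\alpha$ is a condition on the switches of the cirquent and $\Gamma$ is a set of its oformulas.

A formula $F$ is identified with the cirquent that has one oformula $F$, of empty scope, no switches, and the one group $\emptyset\Rightarrow\{F\}$.

Informally, names stand for arbitrary customers, and an oformula of scope $\{x,y\}$ stands for one resource for each pair of customers. A group says that if its condition holds, then at least one of its resources works. The cirquents of [11] are the case in which all scopes and conditions are empty.

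## 3 The rules of ARC

Every rule other than the axiom has one premise. Except for weakening, we describe a rule by saying how the premise is obtained from the conclusion. New oformulas have the scope of the oformula they come from, unless stated otherwise.

### 3.1 Axiom and weakening

An **axiom** has no switches, and its oformulas are divided into pairs of opposite literals of equal scope. It has one group $\emptyset\Rightarrow\{\neg P,P\}$ for each pair, and no other groups.

In **weakening**, the oformulas and switches of the premise are among those of the conclusion. For each group $\alpha\Rightarrow\Gamma$ of the conclusion with $\alpha$ satisfiable, the premise has a group $\alpha'\Rightarrow\Gamma'$ with $\alpha'\subseteq\alpha$ and $\Gamma'\subseteq\Gamma$.

### 3.2 Multiplicatives

**$\vee$-introduction.** Replace an oformula $G_0\vee G_1$ by two oformulas $G_0,G_1$. Put both into every group that contained it.

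**$\wedge$-introduction.** Replace $G_0\wedge G_1$ by $G_0,G_1$. Split each group $\alpha\Rightarrow\Gamma,G_0\wedge G_1$ into the two groups $\alpha\Rightarrow\Gamma,G_i$.

### 3.3 Exponentials

**$!$-introduction.** Replace $!G$, of scope $S$, by $G$, of scope $S\cup\{x\}$. The name $x$ must not occur in any scope of the conclusion.

**$?$-introduction.** Given an oformula $?G$, add a new oformula $G$ whose scope includes that of $?G$. Put it into every group that contains $?G$.

### 3.4 Additives

**$\sqcap$-introduction.** Replace $G_0\sqcap G_1$ by $G_0,G_1$, and add a new switch $c$ of the same scope. Split each group $\alpha\Rightarrow\Gamma,G_0\sqcap G_1$ into the two groups $\alpha\cup\{c=i\}\Rightarrow\Gamma,G_i$.

**$\sqcup$-introduction.** Replace $G_0\sqcup G_1$ by $\neg R\vee\bigl((R\wedge G_0)\vee(R\wedge G_1)\bigr)$, where the atom $R$ does not occur in the conclusion.

The literal $\neg R$ acts as a single coupon that can be spent on only one of the two alternatives. This allows the choice between them to be postponed.

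### 3.5 Switching and timing

**Switching.** Let an oformula $L$ be a literal of scope $S$. Let $\alpha_1,\ldots,\alpha_k$ be pairwise incompatible conditions, visible from $S$, on the switches of the cirquent. Replace $L$ by copies $L_1,\ldots,L_k$. A group that contained $L$ receives $L_j$ iff its condition includes $\alpha_j$.

Read downward, this is contraction, permitted only for copies that are never needed together.

**Timing.** Let $\alpha\Rightarrow\Gamma$ be a group such that $\alpha$ gives a value to $c$, and let $c'$ be another switch. Replace the group by three groups with the same $\Gamma$ and the conditions
$$\alpha\cup\{c<c'\},\qquad \alpha\cup\{c'<c,\ c'=0\},\qquad \alpha\cup\{c'<c,\ c'=1\}.$$

**Example 3.1.** Let us prove $(\neg P\sqcap\neg Q)\vee(Q\sqcup P)$, working upward. Write $R_0,R_1$ for the two positive occurrences of the coupon atom. The introduction rules lead to the eight groups
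$$\{c=0\}\Rightarrow \neg P,\neg R,X,Y\qquad\text{and}\qquad \{c=1\}\Rightarrow\neg Q,\neg R,X,Y,$$
where $X\in\{R_0,Q\}$ and $Y\in\{R_1,P\}$. Switching splits $\neg R$ into a copy $\neg R'$ for $c=0$ and a copy $\neg R''$ for $c=1$. Every group now includes one of the disjoint pairs $\{\neg P,P\}$, $\{\neg Q,Q\}$, $\{\neg R',R_1\}$, $\{\neg R'',R_0\}$. So the cirquent follows from an axiom by weakening.

## 4 Blueprints

In [11], binary tautologies mediate between proofs and semantics. This section introduces their counterpart for the full language.

We work with trees whose nodes are labelled by formulas and have scopes. A node labelled by a literal has no children and is called a **port**. A node with a binary connective has its two components as children, with the same scope as itself. A node $!G$ or $?G$ has a set of children labelled $G$. The $\sqcap$-nodes count as switches.

A **situation** sets some of the switches and $\sqcup$-nodes to $0$ or $1$, linearly orders the switches that are set, and gives each port a truth value. Facts hold in a situation just as they do in a history. Truth extends to all nodes as follows:

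- a $\wedge$- or $!$-node is true iff all of its children are;
- a $\vee$- or $?$-node is true iff some child is;
- a $\sqcap$-node is true iff it is not set, or the selected child is true;
- a $\sqcup$-node is true iff it is set and the selected child is true.

An **action** either *sets* a $\sqcup$-node to $0$ or $1$, or *allocates* two opposite ports to each other. A setting is **in effect** in a situation if the node has that value. An allocation is in effect if at least one of its two ports is true. (In [11] truth values are given to atoms rather than literals, and this reads "if the input is true, so is the output".)

Two actions **conflict** if they are different and involve a common node. An action **has scope** $S$ if every node it involves has scope $S$.

**Definition 4.1.** An **expansion** of a cirquent $C$ consists of one finite tree for each oformula, with that oformula and its scope at the root, such that:

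1. a $?$-node has any number of children, possibly none, whose scopes include its own;
2. a $!$-node has one child, whose scope is its own together with one further name, the **eigenvariable** of the node;
3. distinct $!$-nodes have distinct eigenvariables, and no eigenvariable occurs in a scope of $C$;
4. the nodes can be listed so that each comes after its parent, and after every $!$-node whose eigenvariable is in its scope.

The switches of an expansion are its $\sqcap$-nodes and the switches of $C$. In a situation for an expansion, the ordered settings of the switches form a history.

**Definition 4.2.** A **blueprint** for $C$ is an expansion $H$ together with a set $\mathrm{Act}(h)$ of actions for each history $h$. Each of these actions must have a scope, and:

- **(B1)** no two actions of $\mathrm{Act}(h)$ conflict;
- **(B2)** if $h'$ extends $h$, then $\mathrm{Act}(h)\subseteq\mathrm{Act}(h')$;
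- **(B3)** an action of scope $S$ is in $\mathrm{Act}(h)$ iff it is in $\mathrm{Act}(h|S)$;
- **(B4)** in every situation with history $h$ in which all of $\mathrm{Act}(h)$ is in effect, $C$ is **true**: each group whose condition holds contains an oformula whose root is true.

**Lemma 4.3.** *Every cirquent provable in* **ARC** *has a blueprint.*

**Proof.** For an axiom, allocate the members of each pair to each other. For each other rule, we turn a blueprint for the premise into one for the conclusion. A root that is created, or that receives a new child, is put first in the listing.

*Weakening.* Rename the eigenvariables so that they avoid the scopes of the conclusion. Expand the new oformulas in any way, with fresh eigenvariables, and let $\mathrm{Act}$ ignore all new switches.

*Introduction of $\vee$, $\wedge$, $!$, $?$.* Put the trees of the components under a new root. In the case of $?$, attach the tree of $G$ to the existing root $?G$ instead. In the case of $!$, the side condition allows $x$ to be the eigenvariable. Keep $\mathrm{Act}$. Then (B4) follows from the truth clauses.

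*Introduction of $\sqcap$.* Do the same, identifying the new root with the switch $c$. If $c$ is not set, the root is true. If it is set to $i$, use the groups containing $c=i$.

*Introduction of $\sqcup$.* The displayed formula contains the only three ports with the atom $R$. Replace its tree by a $\sqcup$-node $d$ over the trees of $G_0,G_1$. Replace the allocation of $\neg R$ to the $R$ next to $G_i$ by the action of setting $d$ to $i$. This preserves (B1)–(B3).

For (B4), take a situation in which the new actions are in effect. Make $\neg R$ false, and make the $R$ next to $G_i$ true iff $d$ is set to $i$. The old actions are then in effect, and the old root has the same truth value as $d$.

*Switching.* Keep an allocation of $L_j$ in $\mathrm{Act}(h)$, with $L$ in place of $L_j$, if $\alpha_j$ holds in $h$, and drop it otherwise. At most one $\alpha_j$ holds, which gives (B1). Fact 2.1 gives (B2), and visibility gives (B3).

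For (B4), take a situation in which the new actions are in effect. Give $L_j$ the value of $L$ if $\alpha_j$ holds, and the value true otherwise. The old actions are then in effect. If a group contains $L_j$ and its condition holds, then $\alpha_j$ holds, so $L_j$ has the value of $L$.

*Timing.* Keep the blueprint. Whenever $\alpha$ holds, so does one of the three new conditions. $\square$

**Lemma 4.4.** *Every formula that has a blueprint is provable in* **ARC**.

**Proof.** Let $(H,\mathrm{Act})$ be a blueprint for $F$. We construct a proof from the bottom up.

*Step 1: coupons.* In $H$, replace each $\sqcup$-node $d$ by the tree of $\neg R_d\vee((R_d\wedge G_0)\vee(R_d\wedge G_1))$, with a fresh atom $R_d$. The new nodes take the scope of $d$ and its place in the listing. Replace the action of setting $d$ to $i$ by the allocation of $\neg R_d$ to the $R_d$ next to $G_i$. Call the new tree $H'$.

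Properties (B1)–(B3) persist. So does (B4). Indeed, given a situation for $H'$ in which $\mathrm{Act}(h)$ is in effect, set the old $\sqcup$-nodes exactly as the old actions demand. By induction, a node true in $H$ is then true in $H'$. From now on all actions are allocations.

*Step 2: decomposition.* Start from $F$ and go through the nodes of $H$ in the order of the listing. If the current node is a child of a $?$-node, first create it by $?$-introduction. If its main connective is not $?$, and it is not a port, apply the corresponding introduction rule. For $\sqcup$, follow this by the rules for the four new connectives. For $\sqcap$, use the node itself as the new switch. For $!$, use its eigenvariable.

The side condition of $!$-introduction is met. At the turn of a $!$-node $\nu$, every scope in the cirquent is the scope of a node listed no later than $\nu$, possibly enlarged by the eigenvariable of an earlier node. By Definition 4.1, none of these contains the eigenvariable of $\nu$.

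Count an oformula $?G$ as true iff one of its children *not yet created* is true in $H'$. Count any other oformula as true iff its node is. Each step preserves the following property:

$(*)$ every situation that makes the root of $H'$ true makes the current cirquent true.

At the end, the oformulas are the ports of $H'$ and some oformulas $?G$, which now count as false. The switches are the $\sqcap$-nodes.

*Step 3: timing.* Suppose the condition of some group is satisfiable, gives a value to $c$, and contains neither $c<c'$ nor $c'<c$ for some other switch $c'$. Apply timing to it, and repeat while possible. Conditions grow within a finite set of facts, so this stops, and $(*)$ is preserved.

A fact $c<c'$ enters a condition only along with, or after, a value for $c$. Hence every satisfiable condition now linearly orders the switches that have values, and puts them before all other switches. In other words, it is $[h]$ for some history $h$.

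For each group $[h]\Rightarrow\Gamma$, some allocation of $\mathrm{Act}(h)$ has both of its ports in $\Gamma$. Otherwise, consider the situation with history $h$ in which exactly the ports in $\Gamma$ are false. All of $\mathrm{Act}(h)$ is in effect in it, so (B4) contradicts $(*)$.

*Step 4: switching.* Let $X$ be a port of scope $S$. Consider all pairs $(Y,g)$ such that $g$ is a history of switches visible from $S$, and the allocation of $X$ and $Y$ belongs to $\mathrm{Act}(g)$ but not to $\mathrm{Act}$ of any proper initial segment of $g$.

Distinct pairs $(Y,g)$ and $(Y',g')$ have incompatible conditions $[g]_S$ and $[g']_S$. Otherwise, by (1), we may assume that $g'$ extends $g$. Then (B2) and (B1) give $Y=Y'$, and minimality gives $g=g'$. So, for each $X$ that has such pairs, switching can replace $X$ by copies $X_{Y,g}$ with the conditions $[g]_S$.

Take a group $[h]\Rightarrow\Gamma$ from Step 3, and an allocation of $X,Y\in\Gamma$ in $\mathrm{Act}(h)$, of scope $S$. By (B3), there is a shortest initial segment $g$ of $h|S$ with this allocation in $\mathrm{Act}(g)$. Since $[g]_S\subseteq[h]$, the group has received both $X_{Y,g}$ and $Y_{X,g}$. Thus the final cirquent follows by weakening from the axiom made of all pairs $\{X_{Y,g},Y_{X,g}\}$. $\square$

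The two lemmas together give:

**Theorem 4.5.** *A formula is provable in* **ARC** *iff it has a blueprint.*

## 5 Abstract resource semantics

### 5.1 The intuitions

The resource $G_0\sqcap G_1$ offers its user a choice, and nothing is owed until the choice is made. The resource $G_0\sqcup G_1$ obliges its provider to choose and then deliver. With choices present, the provider needs conditional instructions, such as "if the user picks tea, connect the kettle".

An instruction can depend on only finitely many observations. It may depend on which of two choices came first, since a provider who is waiting for either must act on the one he sees. It cannot depend on a choice never being made, since that is never observed.

The resources $!G$ and $?G$ consist of unlimited numbers of copies of $G$. All copies must work in the first case, and at least one in the second. Copies are identified by labels made of numbers and names. The provider can read a number and calculate with it. A name is only a token: he can copy it into other labels, but renaming the customers must not change his plan.

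### 5.2 Plans and trivialities

A **label** is a finite word whose letters are names or natural numbers. The **unfolding** of a formula $F$ is the tree with root $F$ in which every $!$- and $?$-node has one child for each label. The scope of a node is the set of names occurring in the labels on the path to it.

Situations and actions are as in Section 4. The order in which the switches are set may be any linear order. Permutations of the names act on labels, and hence on nodes, conditions and actions.

**Definition 5.1.** An **instruction** is a pair $(\alpha,a)$, where $\alpha$ is a satisfiable condition and $a$ is an action, both in the unfolding of $F$. A **plan** for $F$ is any set of instructions that is

- **coherent:** instructions with conflicting actions have incompatible conditions; and
- **anonymous:** it is invariant under every permutation of the names.

A situation **obeys** a plan if, for each instruction $(\alpha,a)$ whose condition holds, $a$ is in effect. The plan is **trivializing** if $F$ is true in every situation that obeys it. The formula $F$ is **trivial** if it has a trivializing plan.

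For a multiplicative formula there are no labels or switches. A plan is then a monogamous arrangement, and this is the definition of [11].

**Example 5.2.** The formula $?!P\to\,!?P$ is $!?\neg P\vee\,!?P$. For all labels $u,v$, allocate the port with labels $u,v$ on the left to the port with labels $v,u$ on the right. If both disjuncts were false, some copy $u$ on the left and some copy $v$ on the right would contain only false ports. Two of these ports are allocated to each other, which is impossible. So the formula is trivial.

Every formula $\neg G\vee G$ is trivial by the **copycat** plan. It allocates each port to its mirror image, and sets each $\sqcup$-node to $i$ on the condition that the mirror $\sqcap$-node is set to $i$. By induction, at least one of any two mirror nodes is true.

### 5.3 Anonymity implies locality

A plan is **local** if, in each instruction, the action has a scope and the condition is visible from that scope.

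**Lemma 5.3.** *Every trivial formula has a local trivializing plan.*

**Proof.** Let $\mathcal P$ be a trivializing plan.

First, every action in $\mathcal P$ has a scope. Suppose $(\alpha,a)\in\mathcal P$ allocates $X$ and $Y$, and the scope of $X$ is not included in the scope $S$ of $Y$. Let the permutation $\pi$ fix $S$ pointwise and send all other names of the instruction to fresh names. Then $\pi Y=Y$ and $\pi X\ne X$, so $a$ and $\pi a$ conflict.

A switch that occurs in both $\alpha$ and $\pi\alpha$ is fixed by $\pi$. So the identity on $\alpha$ and $\pi^{-1}$ on $\pi\alpha$ together map $\alpha\cup\pi\alpha$ into $\alpha$. A double value or a cycle in the union would yield one in $\alpha$. Thus $\alpha$ and $\pi\alpha$ are compatible, contrary to coherence.

Next, let $(\alpha,a)\in\mathcal P$, with $a$ of scope $S$. Let $\alpha^\circ$ consist of the facts $c=i$ of $\alpha$ with $c$ visible from $S$, and the facts $c<c'$ such that $c,c'$ are visible from $S$ and $\alpha$ contains a $<$-chain from $c$ to $c'$. Whenever $\alpha$ holds, so does $\alpha^\circ$. Let $\mathcal P^\circ$ consist of the instructions $(\alpha^\circ,a)$. It is anonymous and local. Every situation that obeys it obeys $\mathcal P$, so it remains to check coherence.

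Let $(\alpha,a),(\beta,b)\in\mathcal P$ have conflicting actions. These share a node, so they have the same scope $S$. Apply to $(\beta,b)$ a permutation that fixes $S$ pointwise and sends its other names to fresh ones. This changes neither $b$ nor $\beta^\circ$. We may therefore assume that every switch common to $\alpha$ and $\beta$ is visible from $S$.

By the coherence of $\mathcal P$, the union $\alpha\cup\beta$ contains a double value or a cycle. A double value concerns a common switch, so it is also present in $\alpha^\circ\cup\beta^\circ$. A cycle lies in neither $\alpha$ nor $\beta$ alone. It therefore splits into chains, each within $\alpha$ or within $\beta$, whose endpoints are common switches. These give a cycle in $\alpha^\circ\cup\beta^\circ$. $\square$

### 5.4 Soundness and completeness

A situation is determined by the facts that hold, the settings of the $\sqcup$-nodes, and the values of the ports. It is thus a point of a countable product of finite discrete spaces. A point is a situation iff:

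- no switch has two values;
- $c<c'$ implies that $c$ is set;
- if $c$ is set and $c'\ne c$, exactly one of $c<c'$ and $c'<c$ holds;
- $<$ is transitive.

Each instance of these requirements involves finitely many coordinates, and so does each instruction. Hence the situations that obey a given plan form a compact set.

**Lemma 5.4.** *Let $F$ be true in every member of a compact set $\mathcal K$ of situations. Then some finite subtree $H$ of the unfolding is an expansion of $F$ whose root, evaluated within $H$, is true in every member of $\mathcal K$.*

**Proof.** List the nodes of the unfolding as $\nu_0,\nu_1,\ldots$, with parents before children. For each $!$-node $\nu_k$ in turn, choose a name that has not been chosen before and is not in the scope of any of $\nu_0,\ldots,\nu_k$. The child of $\nu_k$ whose label is this single name is its *witness*.

Call a finite subtree containing the root *admissible* if it contains both children of each of its binary nodes, and exactly the witness among the children of each of its $!$-nodes. An admissible subtree is an expansion, with the listing inherited from the unfolding.

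The union of two admissible subtrees is admissible, and its root is true whenever the root of either is. If $F$ is true in a situation, then so is the root of some admissible subtree. This follows by induction on $F$: take a true child at a true $?$-node, and the witness at a $!$-node. Finally, the truth of the root of a finite subtree is an open condition. By compactness, one admissible subtree serves for all of $\mathcal K$. $\square$

**Lemma 5.5.** *A formula is trivial iff it has a blueprint.*

**Proof.** ($\Longrightarrow$:) Take a local trivializing plan. Let $H$ be given by Lemma 5.4 for the situations that obey it. For a history $h$ of the switches of $H$, call an instruction *triggered* if its condition holds when exactly the switches in $h$ are set, in that order. Let $\mathrm{Act}(h)$ consist of the triggered actions that lie within $H$. Coherence, Fact 2.1 and locality give (B1), (B2) and (B3), respectively.

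For (B4), take a situation for $H$ with history $h$ in which $\mathrm{Act}(h)$ is in effect. Outside $H$, leave the switches unset, make the ports true, and set the $\sqcup$-nodes as the triggered instructions demand. The result obeys the plan, so the root of $H$ is true.

($\Longleftarrow$:) Let $(H,\mathrm{Act})$ be a blueprint for $F$. Number the nodes of $H$ and fix an order on the names. A *valuation* $\xi$ assigns a label to each name. It sends each node $\mu$ of $H$ to a node $\mu^\xi$ of the unfolding, as follows.

- The root goes to the root, and the children of binary nodes go to the corresponding children.
- The child of a $!$-node with eigenvariable $x$ goes to the child labelled $\xi(x)$.
- A child $\mu$ of a $?$-node goes to the child whose label consists of the number of $\mu$ followed, for each $y$ in the scope of $\mu$, by the length of $\xi(y)$ and then $\xi(y)$ itself.

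By induction on depth,
$$\mu^\xi=\lambda^\eta\quad\text{iff}\quad \mu=\lambda\text{ and }\xi,\eta\text{ agree on the scope of }\mu.\tag{2}$$

Let the plan consist of all instructions $([g]_S^\xi,\ a^\xi)$, where $g$ is a history of switches visible from $S$, the action $a\in\mathrm{Act}(g)$ has scope $S$, and $\xi$ is a valuation. It is anonymous because $\pi(\mu^\xi)=\mu^{\pi\circ\xi}$.

For coherence, suppose $a^\xi$ and $b^\eta$ conflict, and come with the conditions $[g]_S^\xi$ and $[g']_{S'}^\eta$. By (2), $a$ and $b$ share a node, so $S=S'$ and we may take $\eta=\xi$. Then $a$ and $b$ conflict. By (B1) and (B2), neither of $g,g'$ extends the other. By (1), the conditions are incompatible.

Now take a situation that obeys the plan. Give arbitrary values to the names that are not eigenvariables. Then go through the $!$-nodes $\nu$ of $H$ in the order of the listing. When $\nu$ is reached, $\xi$ is already defined on its scope, so $\nu^\xi$ is determined. If $\nu^\xi$ is false, let the eigenvariable of $\nu$ be sent to the label of a false child, and otherwise to any label.

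Pull the situation back to $H$ along $\mu\mapsto\mu^\xi$, and let $h$ be the resulting history. An action of scope $S$ in $\mathrm{Act}(h)$ is in $\mathrm{Act}(h|S)$, and $[h|S]_S^\xi$ holds. So all of $\mathrm{Act}(h)$ is in effect, and the root of $H$ is true by (B4). By induction from the ports, if $\mu$ is true in $H$, then $\mu^\xi$ is true; at a $!$-node this uses the choice of $\xi$. Hence $F$ is true. $\square$

Theorem 4.5 and Lemma 5.5 yield the main result.

**Theorem 5.6.** *A formula is provable in* **ARC** *iff it is trivial.*

In particular, the trivial formulas are recursively enumerable, and each has a trivializing plan with a finite description.

## 6 Cut and affine logic

**ARC** has no cut rule. The next theorem shows that it needs none.

**Theorem 6.1.** *If $A$ and $A\to B$ are trivial, then so is $B$.*

**Proof.** Let $\mathcal P$ and $\mathcal Q$ be local trivializing plans for $A$ and $\neg A\vee B$. Identify each additive node in the unfolding of $A$ with its mirror image in that of $\neg A$. Such a node is a switch for one plan and a $\sqcup$-node for the other.

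A *joint situation* sets some additive nodes of $A$ and $B$, linearly orders those among them that are switches for either plan, and gives truth values to the ports of $A$ and $B$. Give each port of $\neg A$ the value opposite to that of its mirror image. Then $\neg A$ is false iff $A$ is true. So $B$ is true in every joint situation that obeys both plans. These joint situations form a compact set, and so do their restrictions to $B$. Let $H$ be the expansion of $B$ given by Lemma 5.4. We make it into a blueprint.

Fix an infinite list in which every instruction that sets a node of $A$ or $\neg A$ appears infinitely often. (If there are no such instructions, the list is empty.) A *sweep* extends a well-ordered sequence of settings by going through this list. Whenever the condition of the current instruction holds in the sequence so far, and its node is not yet set, the setting is appended.

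A condition that holds at the end of a sweep already holds at some finite stage of it, and continues to hold. So at the end of a sweep, each listed instruction whose condition holds has had its node set. The value is the one it demands, because each node is set by only one of the two plans, and that plan is coherent.

Given a history $h$ for $H$, let $\hat h$ be obtained by a sweep, then the first setting of $h$, then a sweep, and so on, ending with a sweep. If $h'$ extends $h$, then $\hat h'$ extends $\hat h$.

Moreover, $\hat h|S$ depends only on $h|S$. By locality, what a sweep adds to the part visible from $S$ depends only on that part. A sweep that follows a setting not visible from $S$ adds nothing to it.

Call an instruction *triggered* if its condition holds in $\hat h$. Form a graph whose vertices are the ports of $B$ and the mirror pairs of ports of $A$ and $\neg A$, and whose edges are the triggered allocations. By coherence, a port of $B$ meets at most one edge, and a mirror pair meets at most one at each of its two ports. So the components are paths, possibly infinite, and cycles. If both ends of a path are ports of $B$, they are opposite, and by locality they and all edges between them have the same scope.

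Let $\mathrm{Act}(h)$ consist of the triggered settings of $\sqcup$-nodes of $H$, and the allocations of any two ports of $H$ that are the ends of one path. Coherence and the shape of the components give (B1). The two properties of $\hat h$ give (B2) and (B3).

For (B4), take a situation for $H$ with history $h$ in which $\mathrm{Act}(h)$ is in effect. Extend it to a joint situation as follows. Set and order the switches of both plans as in $\hat h$. In $B$ outside $H$, make the ports true and set the $\sqcup$-nodes as the triggered instructions demand.

No path now has false ports of $B$ at both ends. So each component can be directed consistently in such a way that no edge points to a false port of $B$. Make every port of $A$ or $\neg A$ to which an edge points true. Each mirror pair receives at most one such demand, and pairs that receive none get arbitrary values. This joint situation obeys both plans, so the root of $H$ is true.

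Thus $B$ has a blueprint, and it is trivial by Lemma 5.5. $\square$

By **affine logic** we mean Girard's one-sided sequent calculus [6] for our connectives, with unrestricted weakening. A sequent is read as the $\vee$-disjunction of its members.

**Theorem 6.2.** *The trivial formulas are closed under substitution, and properly include the theorems of affine logic.*

**Proof.** For substitution, replace each instruction that allocates $X$ and $Y$ under a condition $\alpha$ by the copycat instructions between the two substituted subtrees, with $\alpha$ added to their conditions. Coherence and anonymity are preserved. When $\alpha$ holds, at least one of the two subtrees is true, as the original plan required.

Affine logic admits cut elimination, so it suffices to check the other rules. The axiom is covered by Example 5.2. Exchange, weakening and the $\vee$-rule keep the plan, and the $\wedge$-rule takes the union of two plans. The $\sqcup$-rule adds an unconditional setting.

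For the $\sqcap$-rule, let $c$ be the new switch. Add $c=0$ to all conditions of the plan for $\Gamma,G_0$, add $c=1$ to those of the plan for $\Gamma,G_1$, and take the union.

Dereliction uses the copy with the empty label. Contraction embeds two occurrences of $?G$ into one, by the maps $w\mapsto 0w$ and $w\mapsto 1w$ on labels.

For promotion, from $?\Gamma,G$ to $?\Gamma,!G$, use one copy of the given plan for each label $u$. It acts on copy $u$ of $G$, and each label $w$ at a root of $?\Gamma$ is replaced by the word consisting of the length of $u$, then $u$, then $w$. Different copies act on disjoint nodes, and permutations of the names permute them. If $?\Gamma$ is false, every copy of $G$ is true.

The inclusion is proper because Blass's principle
$$(P\wedge Q)\vee(R\wedge S)\to(P\vee R)\wedge(Q\vee S)$$
is trivial but not provable in affine logic [3, 11]. $\square$

Affine logic proves $(C\vee A)\to((\neg A\vee D)\to(C\vee D))$. So Theorems 5.6, 6.1 and 6.2 show that the cut rule, from $C\vee A$ and $\neg A\vee D$ to $C\vee D$, is admissible in **ARC**.

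## 7 Cirquent calculus and computability logic

We recall what is needed about CoL [13, 15]. Atoms denote static games between a machine and its environment, and negation exchanges the roles of the players.

In $G_0\wedge G_1$ and $G_0\vee G_1$ both components are played, and the machine must win both or at least one, respectively. In $G_0\sqcap G_1$ the environment chooses the component, and loses if it never does. The connective $\sqcup$ is dual.

The games $!G$ and $?G$ consist of many plays of $G$, called *threads*. The machine must win all threads or at least one, respectively. There are two readings.

- In the **parallel** reading, threads are natural numbers, and each move names its thread.
- In the **branching** reading, threads are infinite bit strings. Each move names a finite bit string and is made in all threads that extend it.

A formula is **uniformly valid** if one machine wins it under every interpretation of the atoms.

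We use the standard copycat property of static games. Suppose that, from some moment on, the machine copies all past and future moves of the environment between a play of a game and a play of its negation, and makes no other moves in them. Then it is not the first to move illegally there, and it wins at least one of the two plays.

**Theorem 7.1.** *Every trivial formula is uniformly valid under both readings.*

**Proof.** Let $(H,\mathrm{Act})$ be a blueprint for $F$. A valuation $\xi$ now assigns threads to the names occurring in $H$. It sends each node $\mu$ to a subplay $\mu^\xi$ of the play of $F$. At a $!$-node with eigenvariable $x$, we enter the thread $\xi(x)$. To pass from a $?$-node to its child $\mu$, we enter a thread that encodes $\mu$ and the values of $\xi$ on the names that are new in the scope of $\mu$.

In the parallel reading, any computable injective code will do. In the branching reading, give the children of the $?$-node finite bit strings none of which extends another. Follow the string of $\mu$ by the interleaving of the values of the new names, or by $000\ldots$ if there are none. In both cases (2) holds.

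A subplay is *reached* when all choices above it have been made in its favour. At any time, let $h_\xi$ list the choices that the environment has made at the subplays $c^\xi$, for the switches $c$ of $H$, in the order in which they were made. If one move makes several of these choices, order them by a fixed ordering of $H$. Then $h_\xi|S$ depends only on the values of $\xi$ on $S$.

The machine acts as follows. For each $\xi$ and each action in $\mathrm{Act}(h_\xi)$, it waits until the subplays concerned are reached. It then makes the required choice, or starts copying between the two ports. By (2) and (B1)–(B3), the demands on a subplay never conflict and are never withdrawn.

This strategy is effective, since $\mathrm{Act}$ is a finite table. In the parallel reading, the machine dovetails over the valuations. In the branching reading it works in rounds, each with a number $N$ greater than the length of every bit string named so far.

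What has happened at $\mu^\xi$ then depends only on the first $N$ bits of the values of $\xi$ on the scope of $\mu$, so there are finitely many cases. In each case the machine addresses its move to the prefixes determined by these bits, using $N$ zeros in place of $000\ldots$. Any other thread that receives such a move has had the same past as an intended thread. The move is therefore legal there whenever it is legal in the intended thread.

Consider a complete play in which the environment makes no illegal move. Choose $\xi$ along the listing of $H$, as in Lemma 5.5. If $\nu$ is a $!$-node and $\nu^\xi$ is reached and lost, send the eigenvariable of $\nu$ to a lost thread.

Define a situation for $H$. Its history $h$ is the final value of $h_\xi$. The $\sqcup$-nodes are set as $\mathrm{Act}(h)$ demands. A port is false iff its subplay is reached and lost.

By the copycat property, all of $\mathrm{Act}(h)$ is in effect, so the root is true. By induction from the ports, if $\mu$ is true and $\mu^\xi$ is reached, then $\mu^\xi$ is won. Hence the machine wins $F$. $\square$

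**Theorem 7.2.** *A formula without exponentials is trivial iff it is uniformly valid. A formula without additives is trivial iff it is uniformly valid under the branching reading.*

**Proof.** By Theorem 7.1 and Lemma 5.5, it suffices to find a blueprint for a uniformly valid formula $F$ of either kind.

*No exponentials.* By the completeness theorem of [12], $F$ is provable in **CL2**, whose rules are reproduced in Section 9 of [11]. An occurrence is on the *surface* if it is not inside an additive. Read upward, the rules are these:

- Rule (b) replaces a surface $\sqcup$-subformula by one of its components.
- Rule (c) replaces two opposite surface literals by $p$ and $\neg p$, for a fresh *elementary* atom $p$.
- Rule (a) has a premise for each way of replacing one surface $\sqcap$-subformula by a component. It requires the formula to be *stable*. This means that it becomes a tautology when its surface $\sqcap$-subformulas are replaced by truth, and its surface $\sqcup$-subformulas and non-elementary literals by falsity.

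Let $H$ be the parse tree of $F$, with all scopes empty. Given a history $h$, walk up the **CL2**-proof from $F$. At rules (b) and (c), put the corresponding setting or allocation into $\mathrm{Act}(h)$. At rule (a), take the earliest setting in $h$ of a $\sqcap$-node now on the surface, and pass to the corresponding premise. If there is none, stop.

Extending $h$ can only prolong this walk, and no node is acted on twice. So (B1)–(B3) hold.

The walk stops at a stable formula whose surface $\sqcap$-nodes are unset, and therefore true. Suppose $\mathrm{Act}(h)$ is in effect. Give each atom $p$ the value of the positive port that it replaced. If $\neg p$ is true, then so is the negative port that it replaced. By stability and monotonicity, $F$ is true.

*No additives.* By the completeness theorem of [15], $F$ is provable in **CL15**. A cirquent of **CL15** has oformulas, undergroups and overgroups. Read each undergroup as a group with empty condition, and each overgroup as a name, which belongs to the scopes of the oformulas it contains. We check that every provable cirquent has a blueprint.

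An axiom of **CL15** consists of pairs $\neg G,G$, each forming an undergroup and an overgroup. Take mirror expansions, in which the mirror image of a $!$-node is a $?$-node with one child, and mirror nodes have equal scopes. List the nodes by depth, and allocate mirror ports.

Exchange, weakening, undergroup duplication and the four introduction rules are instances of our rules, possibly combined with weakening. So the proof of Lemma 4.3 covers them.

Contraction joins two oformulas $?G$ that lie in the same undergroups and overgroups. Join their roots, keeping all children.

Overgroup duplication replaces a name by two names, and merging identifies two names. After renaming the eigenvariables apart, make the same replacement throughout the blueprint. It preserves equalities and inclusions between scopes.

Finally, a **CL15**-proof of $F$ ends with $F$ in a single overgroup. Deleting that name from all scopes gives a blueprint for $F$. $\square$

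An additive-free blueprint has only the empty history. So Theorem 7.2 extends Blass's characterization to exponentials: an additive-free formula is uniformly valid under the branching reading iff it has an expansion that becomes a binary tautology when disjoint pairs of opposite ports of equal scope are given atoms of their own, and the unpaired ports are given further distinct atoms.

**Proposition 7.3.** *Under each of the two readings, some uniformly valid formula is not trivial.*

**Proof.** The formula $P\wedge\,!(P\to P\wedge P)\to\,!P$ is uniformly valid under the parallel reading, but not under the branching one [14]. By Theorem 7.1, it is not trivial.

For the branching reading, take the familiar principle $!(P\sqcup Q)\to\,!P\sqcup\,!Q$, that is,
$$?(\neg P\sqcap\neg Q)\vee(!P\sqcup\,!Q).$$
The machine waits until the environment makes a choice on the left, addressed to some bit string $w$. It makes the same choice on the right, and then copies between the threads $wz$ and $z$, for all $z$. If the environment never chooses, the left disjunct is won.

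Suppose this formula had a blueprint. Let $h$ set all switches of empty scope to $0$. Let $i$ be the value that $\mathrm{Act}(h)$ gives to the $\sqcup$-node, or $0$ if it gives none. Extend $h$ to $h'$ by setting all other switches to $1-i$. By (B3), $\mathrm{Act}(h')$ treats the $\sqcup$-node just as $\mathrm{Act}(h)$ does. Set that node accordingly, leaving it unset if no value is given.

Make false the selected ports on the left and the port in component $i$ on the right. Make all other ports true. The port in component $i$ has nonempty scope, so it can be allocated only to an unselected port. Every other allocation involves the true port on the right. Thus $\mathrm{Act}(h')$ is in effect while the formula is false, contrary to (B4). $\square$

Both failures have a meaning in terms of resources. The first formula asks the provider to serve infinitely many customers from one production line, which requires putting them in a queue; anonymity forbids this. The second assumes that a supplier who may choose freely for each item can be forced to choose the same way every time. That is so when a running copy can be forked, but not for independent physical copies.

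## 8 What is next?

Theorem 6.1 rests on compactness and gives no bound on the size of the resulting proof. A cut-elimination procedure for **ARC**, with matching lower bounds, would show what sharing costs in the presence of exponentials.

Compactness also uses the fact that the user's choices may be ordered in any way. We do not know whether the logic changes if they are required to form a sequence of length at most $\omega$.

Finally, the second formula of Proposition 7.3 suggests a stronger exponential, whose copies can be forked after choices have been made in them. It would be interesting to find an anonymous semantics and a complete calculus for it, and to add the quantifiers of CoL.
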